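\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\La}{\Lambda}
\newcommand{\pL}{p_{\text{\rm L}}}
\newcommand{\fr}{\rightarrowtail}
\newcommand{\var}{\operatorname{var}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The critical probability of Lipschitz percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pL$ be the threshold above which site percolation on $\Z^d$
contains an open Lipschitz surface. Grimmett and Holroyd showed that
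$1-\pL$ lies between $1/[8(d-1)]$ and $(1+o(1))/(2d)$. We prove that
$1-\pL\ge 1/[2e(d-1)]$ in every dimension $d\ge2$, and that the
constant $2e$ is best possible. We also identify the next term: with
$a=2(d-1)$,
$$
1-\pL=\frac1{ea}+\frac{2+\sinh 1}{ea^2}
+O\bigl(a^{-3}(\log a)^{11}\bigr)\qquad\text{as }d\to\infty .
$$
\end{abstract}

\maketitle

\section{Open Lipschitz surfaces}\label{sec:intro}

Let $d\ge2$, and let the sites of $\Z^d$ be independently \emph{open}
with probability $p$ and \emph{closed} with probability $q=1-p$. We
write $\P_p$ and $\E_p$ for the resulting law and expectation, and
$\|\cdot\|$ for the $\ell^1$-norm. A function
$F:\Z^{d-1}\to\{1,2,\dots\}$ is \emph{Lipschitz} if
$$
|F(x)-F(y)|\le\|x-y\|,\qquad x,y\in\Z^{d-1},
$$
and it is \emph{open} if every site $(x,F(x))$ of its graph is open.
By monotonicity and ergodicity, there is a critical value
$\pL=\pL(d)$ such that an open Lipschitz function exists almost surely
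when $p>\pL$, and almost surely does not exist when $p<\pL$.

The model is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow
\cite{DDGHS}, who obtained $0<\pL\le1-(2d)^{-2}$. Grimmett and Holroyd
\cite{GH} found the order of magnitude of $1-\pL$, by proving that
\begin{equation}\label{old}
\frac1{8(d-1)}\le1-\pL\le\frac{1+o(1)}{2d},
\end{equation}
the first inequality for all $d\ge2$ and the second as $d\to\infty$.
Drewitz, Scheutzow and Wilke-Berenguer \cite{DSW} later determined the
corresponding order of magnitude for surfaces above tilted planes. For
the horizontal plane, \eqref{old} appears to have remained the best
estimate available in general dimension.

\section{Main results}\label{sec:main}

Neither constant in \eqref{old} is the true one. We begin with a bound
that is valid in all dimensions.

\begin{thm}\label{thm:bound}
The inequality $\pL\le1-[2e(d-1)]^{-1}$ holds for every $d\ge2$.
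\end{thm}

Our principal result shows that $2e$ cannot be replaced by any smaller
constant, and gives the second term of the asymptotics as well.
Throughout the paper,
$$
n=d-1,\qquad a=2n,\qquad \beta=2+\sinh1=3.175\ldots.
$$

\begin{thm}\label{thm:expansion}
There is an absolute constant $C$ such that, for all large $d$,
\begin{equation}\label{expansion}
-\frac C{a^3}\le 1-\pL-\frac1{ea}-\frac\beta{ea^2}
\le\frac{C(\log a)^{11}}{a^3}.
\end{equation}
In particular, $d(1-\pL)\to1/(2e)$ as $d\to\infty$.
\end{thm}

The power of the logarithm has not been optimized, and we do not
determine the third term. Theorem \ref{thm:expansion} may be compared
with the expansion $(2d)^{-1}+\frac52(2d)^{-2}+\cdots$ for the critical
point of ordinary site percolation, proved by Heydenreich and Matzke
\cite{HM} with the lace expansion. No lace expansion is used here.

Here is an informal account of the constants. As in \cite{DDGHS,GH},
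the obstructions to a surface are paths that descend diagonally at
will, but ascend only into closed sites. The order of consecutive
descents is immaterial, so that $k$ of them lead to about $a^k/k!$
destinations rather than $a^k$. When heights are weighted
exponentially, as is standard for branching random walks \cite{Big},
the sum over $k$ produces the factor $e$. The term $2$ in $\beta$
accounts for paths that undo a horizontal step made one or two ascents
earlier. The term $\sinh1$ accounts for pairs of paths whose sequences
of closed sites differ in only one place. The main difficulty is that,
with these weights, the expected number of paths is not obviously a
guide to their existence. To show that it is, we follow them for nearly
$d^2$ steps.

Theorem \ref{thm:bound} is proved in Section \ref{sec:chains}. Section
\ref{sec:random} collects estimates for an auxiliary random walk, and
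these lead in Section \ref{sec:weights} to the left inequality of
\eqref{expansion}. In Section \ref{sec:climb} we find a climbing path
with polynomially small probability. This probability is amplified in
Section \ref{sec:amplify}, where the proof of Theorem
\ref{thm:expansion} is completed.

\section{Chains, and the proof of Theorem \ref{thm:bound}}
\label{sec:chains}

Write a site as $z=(\bar z,h(z))\in\Z^n\times\Z$, and call $h(z)$ its
\emph{height}. The function
$$
\tau(z,z'):=h(z')-h(z)+\|\bar z'-\bar z\|
$$
satisfies the triangle inequality
$\tau(z,z'')\le\tau(z,z')+\tau(z',z'')$. A \emph{chain} of length $m$ is
a sequence of sites $\gamma=(z_0,\dots,z_m)$ with
$\tau(z_{i-1},z_i)=1$ for every $i$. Its \emph{jumps} and their
\emph{sizes} are
$$
v_i=\bar z_i-\bar z_{i-1},\qquad k_i=\|v_i\|,
$$
so that $h(z_i)-h(z_{i-1})=1-k_i$. Given $z_0$, each sequence of vectors
in $\Z^n$ is the sequence of jumps of exactly one chain. There are
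finitely many chains with given length and endpoints.

A chain is \emph{closed} if $z_1,\dots,z_m$ are closed; nothing is
required of $z_0$. It is \emph{taut} if $\tau(z_i,z_j)\ge2$ whenever
$j\ge i+2$. The sites of a taut chain are distinct. Say that two vectors
\emph{clash} if some coordinate is strictly positive in one and strictly
negative in the other. For $i<j$,
$$
j-i-\tau(z_i,z_j)=k_{i+1}+\dots+k_j-\|v_{i+1}+\dots+v_j\|.
$$
The right side is a non-negative even integer, and it vanishes if and
only if no two of $v_{i+1},\dots,v_j$ clash. The conditions for tautness
with $j-i\in\{2,3\}$ are therefore equivalent to the property
\begin{equation}\label{noclash}
\sN:\quad v_i\text{ and }v_j\text{ do not clash when }1\le|i-j|\le2.
\end{equation}

Let $z\fr_m z'$ be the event that some closed taut chain of length $m$
leads from $z$ to $z'$, and define the \emph{weights}
$$
\phi_m:=\sum_{z\in\Z^d}a^{h(z)}\,\P_p(0\fr_m z),\qquad m\ge0.
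$$
Thus $\phi_0=1$, and
\begin{equation}\label{rho}
\phi_1=\rho:=\frac{qa}\kappa,\qquad\text{where}\quad
\frac1\kappa:=\sum_{v\in\Z^n}a^{-\|v\|}=\Bigl(\frac{a+1}{a-1}\Bigr)^n.
\end{equation}
By the BK inequality \cite{BK}, the probability that several events of
the form $z\fr_m z'$ are witnessed by disjoint sets of closed sites is
at most the product of their probabilities. Cutting a taut chain in two,
we obtain
\begin{equation}\label{submult}
\phi_{m+m'}\le\phi_m\phi_{m'}.
\end{equation}

The construction of $F$ in the next proof is that of \cite{DDGHS},
expressed in terms of chains.

\begin{prop}\label{prop:criterion}
Let $0<q<1$. If $\phi_m<1$ for some $m$, then $\pL\le p$.
\end{prop}

\begin{proof}
By \eqref{rho} and \eqref{submult}, the hypothesis gives
$\sum_m\phi_m<\infty$. Call $z$ \emph{reachable} if there is a sequence
$z_0,\dots,z_m=z$ with $m\ge1$ and $h(z_0)=0$, such that
$\tau(z_{i-1},z_i)\le1$ for all $i$, and $z_1,\dots,z_{m-1}$ are closed.
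Let
$$
F(x)=\sup\{k:(x,k)\text{ is reachable}\}\ge1.
$$
If $z$ is reachable and $\tau(z,z')\le0$, then $z'$ is reachable. Hence
$F(y)\ge F(x)-\|x-y\|$, and $F$ is either identically infinite or
Lipschitz. In the second case it is open, since $(x,F(x)+1)$ would be
reachable if $(x,F(x))$ were closed.

Suppose that $F(0)\ge k\ge2$. Then $z=(0,k)$ is reachable. Take a
shortest sequence as above, and note that $m\ge2$. Minimality gives
$\tau(z_i,z_j)\ge2$ for $j\ge i+2$, and the triangle inequality then
forces $\tau(z_{i-1},z_i)=1$ for all $i$. The sequence is thus a taut
chain. The existence of a taut chain from height $0$ to $z$ with closed
interior sites is independent of the state of $z$. By translation
invariance,
$$
q\,\P_p(F(0)\ge k)\le\sum_m\sum_{z_0:\,h(z_0)=0}\P_p(z_0\fr_m z)
\le a^{-k}\sum_m\phi_m .
$$
Therefore $F$ is almost surely finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
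Let $q=1/(ea)$ and $t=1/a\le\frac12$. The jumps of a taut chain of
length $2$ do not clash. Summing over such pairs of jumps one coordinate
at a time, we find that
$$
\phi_2\le e^{-2}\bigl[2(1-t)^{-2}-1\bigr]^n .
$$
Now
$$
e^{4t}-\bigl[2(1-t)^{-2}-1\bigr]
=\sum_{j\ge2}\Bigl(\frac{4^j}{j!}-2(j+1)\Bigr)t^j,
$$
where the coefficients are positive for $j\le4$ and negative for
$j\ge5$. After division by $t^4$, this is a decreasing function of $t$.
It is positive at $t=\frac12$ because $e^2>7$, and hence it is positive
on $(0,\frac12]$. Thus $\phi_2<e^{-2+4tn}=1$, and Proposition
\ref{prop:criterion} applies.
\end{proof}

\section{A random chain and its detours}\label{sec:random}

From now on $d$ is sufficiently large, and $c$, $C$ and the constants
implicit in $O(\cdot)$ are positive and absolute. We assume that
$1\le\rho\le e^{4/a}$. Since $\kappa=e^{-1}+O(a^{-2})$, this implies
that $q=1/(ea)+O(a^{-2})$, and in particular $q\le1/a$. Set
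$$
\La=\log a,\qquad L=\lceil\La^5\rceil,\qquad T=\lfloor a^2/L\rfloor .
$$
For $1\le s\le T$ we have
\begin{equation}\label{crude}
s/a\le\sqrt s,\qquad q^{-1}\rho^{2s}\le e^{\La^2\sqrt s}=a^{\La\sqrt s}.
\end{equation}

Let $\bP$, with expectation $\bE$, be the law of the \emph{random chain}
from $0$ whose jumps are independent with mass function
$\kappa a^{-\|v\|}$. It is related to the weights by the identity
\begin{equation}\label{tilt}
q^ma^{h(z_m)}=\rho^m\,\bP(\gamma),
\end{equation}
valid for each chain $\gamma=(0,z_1,\dots,z_m)$. The coordinates of a
jump are independent, and each is positive with probability $1/(a+1)$.
The size $k$ of a jump is asymptotically Poisson: uniformly for bounded
$x$,
\begin{equation}\label{poisson}
\bE x^k=\kappa\Bigl(\frac{a+x}{a-x}\Bigr)^n=e^{x-1}+O(a^{-2}),
\qquad \bE k=\frac{a^2}{a^2-1}.
\end{equation}
In particular, each exponential moment of $k$ is bounded as
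$d\to\infty$, and $\var k\to1$. Let $\pi_s=\max_y\bP(\bar z_s=y)$.

\begin{lemma}\label{lem:walk}
We have that
\begin{align}
\bP\bigl(|h(z_s)|>\La\sqrt s\bigr)&\le Ca^{-20},&&1\le s\le T,
\label{regular}\\
\pi_s&\le\exp(-7\La^2\sqrt s),&&L\le s\le T.\label{spread}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{poisson},
$\bE e^{\theta(1-k)}\le\exp(C\theta^2+Ca^{-2})$ for $|\theta|\le20$.
Markov's inequality with $\theta=\pm20/\sqrt s$ yields \eqref{regular}.

For $s\le a$, a given coordinate of $\bar z_s$ takes each of the values
$\pm1$ with probability at least $(s/a)[(a-1)/(a+1)]^s\ge cs/a$. Hence
$\pi_s\le(1-cs/a)^n$. Since $\pi_s$ is non-increasing, it follows that
$\pi_s\le e^{-c\min\{s,a\}}$ for all $s$. Finally,
$\La^2\sqrt s\le\La^{-1/2}\min\{s,a\}$ when $L\le s\le T$.
\end{proof}

We next count the ways in which $s$ steps of the random chain may be
replaced by $m\le s$ steps. Let $b_m(z)$ be the number of chains of
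length $m$ from $0$ whose endpoint $z'$ satisfies $\bar z'=\bar z$ and
$h(z')\ge h(z)$. By considering the jumps $\bar z,0,\dots,0$, we see
that
\begin{equation}\label{btau}
\tau(0,z)\le m\quad\text{implies}\quad b_m(z)\ge1 .
\end{equation}
For the random chain, let
$$
B_{s,m}:=q^{m-1}b_m(z_s)\,1\{h(z_s)\ge-\La\sqrt s\}.
$$

\begin{lemma}\label{lem:detour}
There is an absolute constant $s_0$ such that, for $1\le m\le s\le T$,
\begin{align}
\bE\bigl[2^{k_1+\dots+k_s}B_{s,m}\bigr]
&\le Ca^{1-\lceil(s+m)/2\rceil}&&\text{if }s\le s_0,\label{short}\\
e^{4\La^2s/a}\,\bE B_{s,m}&\le a^{-10}&&\text{if }s>s_0.\label{long}
\end{align}
\end{lemma}

\begin{proof}
Choose $s_0$ such that $1-s/4+\sqrt s\log s\le-10$ for all $s>s_0$.
Consider a chain with jumps $v_1,\dots,v_s$, together with a chain
counted by $b_m(z_s)$, with jumps $v'_1,\dots,v'_m$. Let $r$ and $r'$ be
the sums of their respective jump sizes. The vectors
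$v_1,\dots,v_s,-v'_1,\dots,-v'_m$ have sum zero, so that $r+r'=2l$ for
an integer $l$. The condition on the heights reads $m-r'\ge s-r$, whence
$$
r\ge l+g,\qquad\text{where } g:=\lceil(s-m)/2\rceil .
$$

Let $M_l$ be the number of such pairs of chains with a given value of
$l$. Split the $s+m$ vectors into $2l$ unit steps, and match each step
$e_j$ with a step $-e_j$. For each matched pair, record $j$ and the
indices of the two vectors from which $e_j$ and $-e_j$ came. The record
is a multiset of size $l$ drawn from a set of size
$n(s+m)^2\le2as^2$, and it determines the vectors. Therefore,
\begin{equation}\label{loops}
\sum_lM_lx^l\le(1-x)^{-2as^2},\qquad 0\le x<1.
\end{equation}

The left side of \eqref{short} is at most
$a^{1-m}(2/a)^g\sum_lM_l(2/a)^l$, and \eqref{short} follows by
\eqref{loops}.

Let $s_0<s\le L$. The indicator in $B_{s,m}$ ensures that
$l\le r\le s+\La\sqrt s$. By \eqref{loops} with $x=1/(as)$,
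$$
\bE B_{s,m}\le a^{1-m-g}s^{s+\La\sqrt s}\sum_lM_l(as)^{-l}
\le a^{1-s/2+\sqrt s\log s}(e^3s)^s.
$$
Since $e^{4\La^2/a}e^3s\le a^{1/4}$, this gives \eqref{long}.

Finally, let $L<s\le T$. By \eqref{tilt}, at most
$q^{-m}\rho^ma^{\La\sqrt s}$ chains of length $m$ from $0$ end at height
$-\La\sqrt s$ or above. Each is counted by $b_m(z_s)$ with probability
at most $\pi_s$. Thus
$\bE B_{s,m}\le q^{-1}\rho^sa^{\La\sqrt s}\pi_s$, and \eqref{long}
follows from \eqref{crude} and \eqref{spread}.
\end{proof}

\section{The weights to second order}\label{sec:weights}

The purpose of this section is to sharpen the bound $\phi_m\le\rho^m$.

\begin{prop}\label{prop:weights}
We have $\phi_a\le\rho^a\exp(-\beta+C/a)$. Moreover,
\begin{equation}\label{phim}
\phi_m\le C\bigl(\rho e^{-\beta/a}\bigr)^m,\qquad0\le m\le T.
\end{equation}
\end{prop}

\begin{proof}[Proof of the left inequality of \eqref{expansion}]
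With $C$ as in the first claim of Proposition \ref{prop:weights}, choose
$q$ such that $\log\rho=\beta/a-2C/a^2$. Then $\phi_a<1$. By Proposition
\ref{prop:criterion},
\[
1-\pL\ge\frac{\kappa\rho}a=\frac1{ea}+\frac\beta{ea^2}+O(a^{-3}).
\qedhere
\]
\end{proof}

In order to choose between chains with the same endpoints, we give the
sites independent \emph{labels} $U_z$, uniform on $[0,1]$, and declare
$z$ closed when $U_z\le q$. For a chain $\gamma$ of length $m$, and
$0<i<m$, let
\begin{align*}
A_i&:=\{w\in\Z^d:\tau(z_{i-1},w)=\tau(w,z_{i+1})=1\},\\
N_i&:=\prod_{j=1}^n\bigl(1+|v_i(j)|+|v_{i+1}(j)|\bigr)
\le2^{k_i+k_{i+1}},
\end{align*}
where $v(j)$ is the $j$th coordinate of $v$. If $\gamma$ is taut, then
$A_i\cap\gamma=\{z_i\}$ and $|A_i|=N_i$. Indeed, since $v_i$ and
$v_{i+1}$ do not clash, the elements of $A_i$ correspond to the lattice
points of the box with opposite corners $\bar z_{i-1}$ and
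$\bar z_{i+1}$. Given that a site is closed, the probability that it has
the least label in a fixed $N$-element set containing it equals
$$
\psi(N):=\frac1q\int_0^q(1-u)^{N-1}\,du .
$$

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Consider chains of length $a$. Call an index $0<i<a$ \emph{exceptional}
if either $\tau(z_{i-1},z_j)\le2$ for some $j\ge i+2$, or
$\tau(z_j,z_{i+1})\le2$ for some $j\le i-2$. If $\gamma$ is taut and $i$
is not exceptional, the triangle inequality shows that:
\begin{enumerate}
\item[(a)] the chain remains taut if $z_i$ is replaced by any $w\in A_i$,
\item[(b)] $A_i\cap A_j=\varnothing$ for all $j>i$.
\end{enumerate}
When $0\fr_az$, choose a closed taut chain of length $a$ from $0$ to $z$
with the least sum of labels. By (a), $z_i$ has the least label in $A_i$
for each non-exceptional $i$. By (b), a given taut chain is closed and
has this property with probability $q^a\prod\psi(N_i)$, the product
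being over the non-exceptional indices. Let
$$
y_i=1-\psi(N_i)\in[0,1],\qquad Y=\sum_{0<i<a}y_i .
$$
We use \eqref{tilt}, the bound $\psi(N_i)\le e^{-y_i}$, and the fact
that $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, to obtain
\begin{equation}\label{split}
\rho^{-a}\phi_a\le\bE[e^{-Y};\sN]
+\sum_{0<i<a}\bE[y_i;\,i\text{ is exceptional}].
\end{equation}

From the definition of $\psi$,
$$
0\le\tfrac12q(N_i-1)-y_i\le q^2N_i^2 .
$$
Also, $\bE N_i=(1+2\bE k/n)^n=e^2+O(1/a)$ and $\bE N_i^2=O(1)$. Since
$y_i$ depends only on $v_i$ and $v_{i+1}$, we deduce that
\begin{equation}\label{Ymoments}
\bE Y=\frac{e^2-1}{2e}+O(1/a)=\sinh1+O(1/a),\qquad\var Y=O(1/a).
\end{equation}

If $i$ is exceptional, then for some $s\ge3$ the section of $s$ steps
that begins at $z_{i-1}$, or the one that ends at $z_{i+1}$, has
$\tau\le2$ between its endpoints. We apply \eqref{btau} with $m=2$ and
\eqref{regular} to this section. For $s\le s_0$, the bound
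$y_i\le q2^{k_i+k_{i+1}}$ and \eqref{short} show that it contributes
$O(a^{-2})$ to the $i$th summand of \eqref{split}. For $s_0<s\le a$, the
bound $y_i\le1$ and \eqref{long} show that it contributes $O(a^{-9})$.
The sum in \eqref{split} is therefore $O(1/a)$.

Turning to the first term, we have by Taylor's theorem that
\begin{equation}\label{taylor}
\bE[e^{-Y};\sN]\le e^{-\bE Y}\bP(\sN)
+\bigl|\bE[Y-\bE Y;\sN]\bigr|+\tfrac12\var Y .
\end{equation}
Let $\sN_i\supseteq\sN$ be the event obtained by dropping from
\eqref{noclash} the conditions that involve $v_i$ or $v_{i+1}$. It is
independent of $y_i$, so that
$$
\bigl|\bE[y_i-\bE y_i;\sN]\bigr|
\le\frac Ca\,\bE\bigl[2^{k_i+k_{i+1}};\sN_i\setminus\sN\bigr].
$$
Up to a bounded normalization, the factor $2^{k_i+k_{i+1}}$ has the
effect of replacing $a$ by $a/2$ in the laws of $v_i$ and $v_{i+1}$.
After this replacement, any two jumps clash with probability at most
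$2n(2/a)^2$. Hence the last display is $O(a^{-2})$, and the middle term
of \eqref{taylor} is $O(1/a)$.

To estimate $\bP(\sN)$, we use the Chen--Stein bound \cite[Thm 1]{AGG}.
This states that, if each indicator $I_\alpha$ of a finite family is
independent of those outside a neighbourhood $D_\alpha\ni\alpha$, then
the probability that all of them vanish differs from
$\exp(-\sum_\alpha\bE I_\alpha)$ by at most
$$
\sum_\alpha\sum_{\alpha'\in D_\alpha}\bE I_\alpha\,\bE I_{\alpha'}
+\sum_\alpha\sum_{\alpha'\in D_\alpha\setminus\{\alpha\}}
\bE[I_\alpha I_{\alpha'}].
$$
There are $2a-3$ pairs in \eqref{noclash}. Each overlaps a bounded
number of others, and each clashes with probability
$1-[1-2(a+1)^{-2}]^n=1/a+O(a^{-2})$. Given $v_i$, the other jumps clash
with it independently, each with probability at most $k_i/a$. Thus two
given distinct pairs both clash with probability $O(a^{-2})$, and
$\bP(\sN)=e^{-2}+O(1/a)$.

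The first claim now follows from \eqref{split}--\eqref{taylor}.
Inequality \eqref{phim} is a consequence, since
$\phi_m\le e^4\phi_a^{\lfloor m/a\rfloor}$ by \eqref{submult}, and
$m\le a^2$.
\end{proof}

\section{Chains that climb}\label{sec:climb}

For the rest of the paper, we fix $q$ by
\begin{equation}\label{choice}
\log\rho=\frac\beta a+\delta,\qquad\text{where}\quad
\delta=\frac{2G\La}T,\quad G=101L .
\end{equation}
Note that $\delta=O(\La^{11}/a^2)$, so that $1\le\rho\le e^{4/a}$. Let
$\Gamma$ be the set of taut chains of length $T$ from $0$ such that:
\begin{enumerate}
\item[(i)] $|h(z_j)-h(z_i)|\le\La\sqrt{j-i}$ for $0\le i<j\le T$,
\item[(ii)] $G\le h(z_T)\le2G$,
\item[(iii)] $h(z_i)\le2Gi/T$ for $0\le i\le T$.
\end{enumerate}

\begin{prop}\label{prop:climb}
With probability at least $a^{-10}$, some chain in $\Gamma$ is closed.
\end{prop}

We shall apply the second moment method to the endpoints of such chains,
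rather than to the chains themselves. The first moment requires two
lemmas.

Conditions (i)--(iii) depend only on the sizes $\bk=(k_1,\dots,k_T)$.
Let
$$
\sI=\{(s,m):3\le s\le T,\ 1\le m\le s\}\setminus\{(3,1)\},
$$
so that $\lceil(s+m)/2\rceil\ge3$ on $\sI$. Reading indices modulo $T$,
let $B^i_{s,m}$ be the variable $B_{s,m}$ computed from the jumps
$v_{i+1},\dots,v_{i+s}$, and let
\begin{align*}
c_i&=k_i(k_{i-1}+k_{i-2})/a,\\
J(\bk)&=\sum_{i=1}^T
\Bigl[c_i+(\tfrac12q+q^2)\bigl(2^{k_i+k_{i+1}}-1\bigr)\Bigr],\\
X(\bk)&=\sum_{i=1}^T\sum_{(s,m)\in\sI}
e^{4\La^2s/a}\,\bE[B^i_{s,m}\mid\bk].
\end{align*}
Let $\sK$ be the set of $\bk$ such that (ii) and (iii) hold, every
cyclic shift of $\bk$ satisfies (i), and
$$
J(\bk)\le\beta T/a+1,\qquad X(\bk)\le\tfrac14 .
$$

\begin{lemma}\label{lem:sizes}
We have $\bP(\bk\in\sK)\ge1/(2aT)$.
\end{lemma}

\begin{proof}
Let $\sH$ be the event (ii). For $T/2\le s\le T$, the height $h(z_s)$
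has mean $O(1)$ and variance $(1+o(1))s$. By the Berry--Esseen theorem,
its distribution function is within $C/\sqrt T$ of the corresponding
normal one. Since $G\to\infty$ and $G/\sqrt T\to0$, it lies in any
interval of length $G$ with probability at most $CG/\sqrt T$, and
$\bP(\sH)\ge cG/\sqrt T\ge1/a$. Consequently, for $f\ge0$,
\begin{equation}\label{cond}
\bE[f\mid\sH]\le
\begin{cases}
C\,\bE f&\text{if $f$ depends on at most $T/2$ jumps},\\
a\,\bE f&\text{in general}.
\end{cases}
\end{equation}

By \eqref{regular} and \eqref{cond}, the conditional probability that
some cyclic shift violates (i) is at most $CT^2a^{-19}=o(1)$. By Lemma
\ref{lem:detour} and \eqref{cond},
$$
\bE[X\mid\sH]\le CTa^{-2}+T^3a^{-9}=o(1).
$$
By \eqref{poisson}, each summand of $J$ has mean $\beta/a+O(a^{-2})$ and
variance $O(a^{-2})$. Each depends on four consecutive jumps. Divide the
sum into three runs of about $T/3$ terms. Every run has variance
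$O(T/a^2)=o(1)$, and the first case of \eqref{cond} applies to its
absolute deviation from its mean. Therefore,
$\bE\bigl[|J-\beta T/a|\bigm|\sH\bigr]=o(1)$.

It follows that, with probability at least $1/(2a)$, all the conditions
defining $\sK$ other than (iii) hold. These conditions, and the law of
$\bk$, are invariant under cyclic shifts. We finish with the classical
rotation argument, which was applied to branching random walk in
\cite{McD}. If we shift by an index $i$ that maximizes
$h(z_i)-(i/T)h(z_T)$, the new sequence satisfies
$h(z_j)\le(j/T)h(z_T)$ for all $j$, and hence satisfies (iii). Imposing
(iii) thus reduces the probability by a factor of at most $T$.
\end{proof}

For a chain $\gamma$ of length $T$, let
$$
W(\gamma)=\sum_{(s,m)\in\sI}\ \sum_{i=0}^{T-s}q^{m-1}b_m(z_{i+s}-z_i).
$$
Call a chain $\gamma\in\Gamma$ \emph{selected} if it is closed, and in
addition:
\begin{enumerate}
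\item[(S1)] $U_w>U_{z_i}$ for all $0<i<T$ and $w\in A_i\setminus\{z_i\}$,
\item[(S2)] for $j-i\ge3$ and $2\le m\le j-i$, there is no chain of
length $m$ from $z_i$ to $z_j$ whose $m-1$ interior sites are distinct,
closed, and not on $\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:select}
Distinct selected chains have distinct endpoints. The probability that a
given $\gamma\in\Gamma$ is selected is at least
$$
q^T\exp\Bigl(-2W(\gamma)
-(\tfrac12q+q^2)\sum_{0<i<T}(N_i-1)\Bigr).
$$
\end{lemma}

\begin{proof}
Suppose that $\gamma\ne\gamma'$ are selected and have the same endpoint.
Cut $\gamma'$ at its visits to $\gamma$. Each piece leads from some
$z_i$ to some $z_j$ in $m\ge1$ steps. By (S2) and the tautness of
$\gamma$, either $m>j-i$ or $m=j-i\in\{1,2\}$. Both $m$ and $j-i$ have
sum $T$ over the pieces, so the second alternative holds for all of
them. Hence there exists $i$ with $z'_{i\pm1}=z_{i\pm1}$ and
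$z'_i\ne z_i$. Condition (S1) cannot then hold for both chains.

For the second claim, condition on the labels of the sites of $\gamma$.
Each individual requirement in (S1) and (S2) is increasing in the
remaining labels. By the Harris--FKG inequality \cite[Sect.\ 2.2]{G99},
the probability that all hold is at least the product of their
probabilities. A requirement in (S2) has probability
$1-q^{m-1}\ge\exp(-2q^{m-1})$. On integrating over the labels of
$\gamma$, we obtain the lower bound $q^Te^{-2W(\gamma)}\prod_i\psi(N_i)$.
Finally, $\log\psi(N)\ge-(N-1)(\frac12q+q^2)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:climb}]
Let
$$
Z=\sum_{z\in\Z^d}a^{h(z)}\,
1\{z\text{ is the endpoint of a closed chain in }\Gamma\}.
$$

We first bound $\E_pZ$ from below. Fix $\bk\in\sK$. Under
$\bP(\cdot\mid\bk)$, the jumps are independent, and $v_i$ is uniform on
the sphere $\{v:\|v\|=k_i\}$. Define another law $\bQ$ by choosing
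$v_1,\dots,v_T$ in turn, with $v_i$ uniform on the set of points of this
sphere that clash with neither of the two preceding jumps (insofar as
these exist). A point of the sphere uses at most $k_i$ of the $a$ signed
coordinate directions. By symmetry, a uniform point uses a given
direction with probability at most $k_i/a$. At most $k_{i-1}+k_{i-2}$
directions are forbidden, so the proportion of points excluded is at
most $c_i$.

By (i), $c_i\le2\La^2/a$. Hence $\sum_ic_i^2\le1$, and
$(1-c_i)^{-1}\le e^{c_i+c_i^2}\le e^{4\La^2/a}$. This has two
consequences. First,
\begin{equation}\label{density}
\bP(\gamma\mid\bk)\ge\exp\Bigl(-1-\sum_ic_i\Bigr)\bQ(\gamma).
\end{equation}
Secondly, the mass function of any $s$ consecutive jumps under $\bQ$ is
at most $e^{4\La^2s/a}$ times that under $\bP(\cdot\mid\bk)$. The
indicators in the $B^i_{s,m}$ equal $1$ by (i), and so the $\bQ$-mean of
$W$ is at most $X(\bk)\le\frac14$. Thus $\bQ(W<1)\ge\frac34$.

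Under $\bQ$, property \eqref{noclash} holds by construction. If also
$W<1$, the terms of $W$ with $m=1$ vanish, and \eqref{btau} gives
$\tau(z_i,z_{i+s})\ge2$ for $s\ge4$. The chain is then taut, and belongs
to $\Gamma$. Combining \eqref{tilt} and \eqref{density} with Lemmas
\ref{lem:sizes} and \ref{lem:select}, we arrive at
\begin{align}
\E_pZ&\ge\sum_{\gamma\in\Gamma}a^{h(z_T)}\,
\P_p(\gamma\text{ is selected})\label{first}\\
&\ge\rho^T\sum_{\bk\in\sK}\bP(\bk)\cdot\tfrac34e^{-3-J(\bk)}
\ge\frac{c\,e^{\delta T}}{aT}.\nonumber
\end{align}

For the second moment, we use a tree-graph bound of the type introduced
in \cite{AN}. Suppose that $\gamma,\gamma'\in\Gamma$ are closed, with
endpoints $z,z'$. Let $w=z'_j=z_i$ be the last site of $\gamma'$ that
lies on $\gamma$. The events
$$
0\fr_iw,\qquad w\fr_{T-i}z,\qquad w\fr_{T-j}z'
$$
have disjoint witnesses. By (iii), $a^{h(w)}\le e^{\delta j}$, whence
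$$
a^{h(z)+h(z')}\le e^{\delta j}\,a^{h(w)}\,a^{h(z)-h(w)}\,a^{h(z')-h(w)} .
$$
By the BK inequality, \eqref{phim} and \eqref{choice},
$$
\E_pZ^2\le\sum_{i,j=0}^Te^{\delta j}\phi_i\phi_{T-i}\phi_{T-j}
\le CT^2e^{2\delta T}.
$$
Together with \eqref{first}, this gives
$\P_p(Z>0)\ge c/(a^2T^4)\ge a^{-10}$.
\end{proof}

\section{Amplification, and the proof of Theorem \ref{thm:expansion}}
\label{sec:amplify}

A chain in $\Gamma$ gains height at least $101L$. We may therefore
descend by $100L$ before starting, and choose among many well separated
starting points. Let
$$
\Sigma=\Bigl\{5L\sum_{j\in S}e_j-100Le_d:\
S\subseteq\{2,\dots,n\},\ |S|=20\Bigr\}.
$$
Then $ca^{20}\le|\Sigma|\le a^{20}$. Each $u\in\Sigma$ has
$\tau(0,u)=0$ and first coordinate $0$, and $\|\bar u-\bar u'\|\ge10L$
for distinct $u,u'\in\Sigma$. We write $u+\Gamma$ for the set of
translates by $u$ of the chains in $\Gamma$.

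\begin{lemma}\label{lem:meet}
Let $u,u'\in\Sigma$ be distinct. The probability that a closed chain in
$u+\Gamma$ meets a closed chain in $u'+\Gamma$ is at most $e^{-\La^2}$.
\end{lemma}

\begin{proof}
Suppose that two such chains $\gamma,\gamma'$ meet. Let $w=z'_j=z_i$ be
the first site of $\gamma'$ on $\gamma$, and let $s=\max\{i,j\}$. By
(i), $h(w)-h(u)\ge-\La\sqrt s$. Again by (i), the first $L$ jumps of
either chain have total size at most $L+\La\sqrt L\le2L$, so that $s>L$.
The sites $z_1,\dots,z_i,z'_1,\dots,z'_{j-1}$ are distinct and closed.

We sum the bound $q^{i+j-1}$ over the possible pairs of initial
sections, using \eqref{tilt}. Two independent random chains of lengths
$i$ and $j$, started from $u$ and $u'$, have a common endpoint with
probability at most $\pi_s$. For given $i$ and $j$, the sum is therefore
at most
$$
q^{-1}\rho^{2s}a^{2\La\sqrt s}\pi_s\le e^{-4\La^2},
$$
by \eqref{crude} and \eqref{spread}. It remains to sum over $i,j\le T$.
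\end{proof}

Let $\Gamma^+$ (respectively, $\Gamma^-$) comprise the chains in
$\Gamma$ whose endpoint has non-negative (respectively, non-positive)
first coordinate. Call a site $z$ \emph{good} if each of the families
$z+\Sigma+\Gamma^+$ and $z+\Sigma+\Gamma^-$ contains a closed chain.

\begin{prop}\label{prop:good}
Each site is good with probability at least $1-\exp(-a^6)$.
\end{prop}

\begin{proof}
Let $V$ be the number of $u\in\Sigma$ for which $u+\Gamma^+$ contains a
closed chain. By Proposition \ref{prop:climb} and reflection symmetry,
$\E_pV\ge\frac12a^{-10}|\Sigma|$. Since $V\le|\Sigma|$, it follows that
$\P_p(V\ge a^9)\ge\frac14a^{-10}$. Let $D$ be the greatest number of
pairwise disjoint closed chains in $\Sigma+\Gamma^+$. By Lemma
\ref{lem:meet},
$$
\P_p(D\ge a^9)\ge\tfrac14a^{-10}-|\Sigma|^2e^{-\La^2}\ge a^{-11}.
$$

The variable $D$ depends on finitely many sites, and changes by at most
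$1$ when the state of one site is changed. For each integer $b$, the
event $D\ge b$ can be certified by the states of $Tb$ sites. For any such
variable, Talagrand's inequality \cite{Tal}, in the form of
\cite[Thm 7.7.1]{AS}, asserts that
$$
\P_p\bigl(D\le b-x\sqrt{Tb}\bigr)\,\P_p(D\ge b)\le e^{-x^2/4},
\qquad x\ge0 .
$$
With $b=a^9$ and $x=\sqrt{b/T}$, we obtain
$\P_p(D=0)\le a^{11}\exp(-a^7/4)$. The same bound holds for $\Gamma^-$.
\end{proof}

\begin{proof}[Proof of the right inequality of \eqref{expansion}]
The value of $q$ fixed in \eqref{choice} is
$$
q=\frac{\kappa\rho}a=\frac1{ea}+\frac\beta{ea^2}+O(\La^{11}/a^3),
$$
so it suffices to show that $p\le\pL$. Suppose on the contrary that
$p>\pL$, and let $F$ be the lowest open Lipschitz function. The
exponential-decay theorem \cite[Thm 2]{GH} provides $\alpha>0$ such that
\begin{equation}\label{decay}
\P_p(F(x)>k)\le e^{-\alpha k},\qquad x\in\Z^n,\ k\ge0 .
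\end{equation}

Say that $z$ is \emph{below} $F$ if $h(z)<F(\bar z)$. In that case,
$h(z')\le F(\bar z')-1+\tau(z,z')$ for every $z'$. Hence $z'$ is below
$F$ if $\tau(z,z')\le0$, and also if $\tau(z,z')=1$ and $z'$ is closed.

Let $R=a^2$. The jumps of a chain in $\Gamma$ have total size at most
$T$, so every chain in $z+\Sigma+\Gamma$ lies within
$\ell^\infty$-distance $R$ of $z$. By (ii), it ends strictly higher than
$z$. From a good site $z$ we may therefore \emph{climb} to the endpoint
of a closed chain in $z+\Sigma+\Gamma^\pm$, with the sign of our choice.
(We take the first such chain in a fixed ordering of
$\Sigma+\Gamma^\pm$.) Climbing preserves the property of being below $F$.

We now define sites $w_0=0,w_1,w_2,\dots$ below $F$, with $w_k$ having
first coordinate $5Rk$. Given $w_k$, let $E_k$ be the event that every
site within $\ell^\infty$-distance $20R^2$ of $w_k$, and with first
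coordinate in $[5Rk-R,5Rk+R]$, is good. If $E_k$ occurs, we climb $20R$
times starting from $w_k$, choosing the signs so that the first
coordinate stays in this interval. If $E_k$ fails, we remain at $w_k$.
In either case, we then move by $j(e_1-e_d)$, where $j\in[4R,6R]$ is
such that the first coordinate becomes $5R(k+1)$. This last move has
$\tau=0$, and the site reached is $w_{k+1}$.

The $k$th stage examines only sites with first coordinate in
$[5Rk-2R,5Rk+2R]$, and these slabs are disjoint. The increments
$w_{k+1}-w_k$ are thus independent and identically distributed, and they
have $\ell^\infty$-norm at most $30R^2$. By Proposition \ref{prop:good},
$$
\P_p(E_0)\ge1-(40R^2+1)^d\exp(-a^6)\ge\tfrac12,
$$
so that $\E_ph(w_1)\ge10R-6R>1$. By the law of large numbers, almost
surely, $F(\bar w_k)>h(w_k)>k$ for all large $k$. On the other hand,
\eqref{decay} implies that
$$
\sum_k\P_p\bigl(F(x)>k\text{ for some $x$ with }
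\|x\|_\infty\le30R^2k\bigr)<\infty .
$$
By the Borel--Cantelli lemma, this is a contradiction. Therefore
$p\le\pL$, and Theorem \ref{thm:expansion} is proved.
\end{proof}

\end{document}
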